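# Root-$n$ Gaussian Approximation for Simultaneous Change-Point Inference in High-Dimensional Functional Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous inference on $K$ functional coordinates is calibrated by the distribution of a maximum of $K$ Hilbert-space norms. For sums of $n$ bounded terms, we prove a Berry–Esseen bound of order $n^{-1/2}\log^d(nK)$ for this maximum, with an absolute exponent $d$. The power of $n$ is optimal. The cross-covariance is arbitrary and may be singular, the spaces may be infinite-dimensional, and no eigenvalue is bounded from below. Such a bound was previously available only for real-valued coordinates. We deduce the same rate for maxima of functional CUSUM statistics of linear and of geometrically dependent nonlinear time series. A multiplier bootstrap then controls the family-wise error rate up to $n^{-1/2}$ for independent noise and up to $n^{-1/3}$ for dependent noise, apart from logarithms. The proof represents the curvature of an intersection of balls as the energy of a finite electrical network.

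*Keywords:* Berry–Esseen bound, change-point detection, electrical networks, family-wise error control, functional time series.

## 1. Introduction

Panels of curves, such as discharge profiles from many gauges or intraday returns of many assets, are often screened for structural breaks. The analyst wants a list of the coordinates that changed, with a guarantee that the list has no false entry. A natural procedure computes one cumulative-sum (CUSUM) norm per coordinate and compares each with a quantile of their maximum. Its guarantee is only as accurate as the Gaussian approximation to that maximum.

This approximation is difficult for three reasons. Each coordinate is infinite-dimensional. The number $K$ of coordinates may far exceed the sample size $n$. The covariance is also nearly singular, because CUSUM values at neighboring times almost coincide, and so may different coordinates.

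Two special cases are well understood. For a single Hilbert norm, bounds of order $n^{-1/2}$ go back to Yurinskii (1982); see Naumov et al. (2026) for a recent account. For many real-valued coordinates with unrestricted covariance, the rate $n^{-1/4}$ of Chernozhukov et al. (2022) was improved to $n^{-1/3}$ by Gao and Zhang (2026). Lopes and Masini (2026) and Chernozhukov et al. (2026) then reached $n^{-1/2}$, all up to logarithms. These results concern polyhedra. Replacing a ball by a polyhedron makes the logarithm of the number of facets grow with the dimension retained. Moreover, the log-concavity of facet measures, used by Lopes and Masini, is not available on a curved boundary.

Two papers treat many Hilbert norms and are closest to this one. Decker, Kong and Volgushev (2025) prove a Gaussian approximation by truncation to principal components. Bücher and Decker (2026) build on it to extend the change-point method of Jirak (2015) to functional coordinates; see Li, Li and Shang (2024) for global testing in this model. Bücher and Decker assume polynomial $\beta$-mixing and two-sided polynomial eigenvalue bounds. Their Gaussian approximation has order $n^{-c}$, where $c$ depends on the eigenvalue decay and is at most $1/800$ in their proof. Their bound on the excess family-wise error is never smaller than $n^{-1/10}$.

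To our knowledge, it has remained open whether many functional coordinates allow the rate $n^{-1/2}$, even for independent summands. We show that they do.

1. *A Berry–Esseen theorem for products of balls* (Theorem 3.1). The error is $n^{-1/2}\log^d(nK)$ under arbitrary cross-covariance. The summands may be locally dependent martingale differences.
2. *Root-$n$ approximation of CUSUM maxima* (Theorem 3.2). The rate carries over to functional time series and does not depend on how fast the eigenvalues decay.
3. *Bootstrap calibration* (Theorems 3.3 and 3.4). The multiplier bootstrap attains the same rate for independent data. A tapered block version gives strong family-wise error control with error $n^{-1/3}$, up to logarithms, under serial dependence.

The key step is a Gaussian comparison bound (Proposition C.4). The Hessian of a smoothed indicator of a product of balls contains a weighted graph Laplacian on the $K$ constraints. Its weights are large, and cancellation appears only after Gaussian averaging. We realize this averaging on a random tree, which produces a finite network whose size has polylogarithmic logarithm. The localization theorem for electrical flows of Schild, Rao and Srivastava (2018) then bounds the energy of the network.

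The exponent $d$ is large and we do not optimize it. For real coordinates, Chernozhukov et al. (2026) have much better logarithmic factors. Our dependence conditions do not contain polynomial $\beta$-mixing, and we do not claim that $n^{-1/3}$ is optimal for calibration under dependence.

Section 2 describes the procedure and Section 3 states the results. The proofs are in Sections A–C.

## 2. Statistical Methodology

### 2.1. Observation scheme and objectives

Let $\mathbb H_1,\dots,\mathbb H_K$ be separable real Hilbert spaces and $\mathcal H=\bigoplus_k\mathbb H_k$. We observe
$$f_k^{(i)}=\mu_k+\delta_k\mathbf 1\{i>\omega_k\}+\varepsilon_k^{(i)},\qquad i\in[n],\ k\in[K],$$
where $(\varepsilon^{(i)})$ is a centered stationary sequence in $\mathcal H$. The goal is to identify $\mathcal S=\{k:\delta_k\ne0\}$ while bounding the probability of any false detection by $\gamma\in(0,1)$.

### 2.2. Simultaneous testing

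The marginal statistics are
$$T_{n,k}=\max_{s\in[n-1]}\Big\|n^{-1/2}\sum_{i=1}^n\big(\mathbf 1\{i\le s\}-s/n\big)f_k^{(i)}\Big\|.$$
Let $\hat\omega_k$ be the first maximizer. We report $\widehat{\mathcal S}_\gamma=\{k:T_{n,k}>\hat c\}$, with $\hat c$ defined next.

### 2.3. Bootstrap calibration

Define residuals $\hat\varepsilon_k^{(i)}$ by subtracting the sample mean of coordinate $k$ separately on $\{i\le\hat\omega_k\}$ and on $\{i>\hat\omega_k\}$. Choose a block length $1\le q\le n/3$ and put $N=\lfloor n/q\rfloor$. Following the tapering idea of Paparoditis and Politis (2001), set
$$\hat V_{\ell k}=\sum_{i=1}^q w_i\,\hat\varepsilon_k^{((\ell-1)q+i)},\qquad w_i=\sqrt{\tfrac2{q+1}}\,\sin\tfrac{\pi i}{q+1}.$$
With independent standard normal multipliers $e_\ell$, let
$$T_k^*=\max_{s\in[N]}\Big\|N^{-1/2}\sum_{\ell=1}^N\big(\mathbf 1\{\ell\le s\}-s/N\big)e_\ell\hat V_{\ell k}\Big\|.$$
The critical value $\hat c$ is the conditional $(1-\gamma)$-quantile of $\max_kT_k^*$.

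## 3. Theoretical Guarantees

Throughout, $n\ge3$, $L=\log(nK)$ and $\|y\|_\infty=\max_k\|y_k\|$.

### 3.1. Assumptions on the data-generating process

Let $(\eta^{(i)})$ be i.i.d. and let $C_0\ge1$.

**[A1]** One of the following holds for all $k$.

(a) $\varepsilon_k^{(i)}=\sum_{j\ge0}A_{k,j}\eta_k^{(i-j)}$, where $\eta^{(i)}\in\mathcal H$ is centered, $\big\|\|\eta_k^{(0)}\|\big\|_{\psi_1}\le C_0$ and $\sum_j(j+1)\|A_{k,j}\|_{\rm op}\le C_0$.

(b) $\varepsilon^{(i)}=\mathsf g(\eta^{(i)},\eta^{(i-1)},\dots)$ and $\big\|\|\varepsilon_k^{(0)}\|\big\|_{\psi_1}\le C_0$. For all $h\ge0$, replacing $\eta^{(0)}$ by an independent copy changes $\varepsilon_k^{(h)}$ by at most $C_0e^{-h/C_0}$ in $L^2$.

Let $\mathcal K$ be the long-run covariance operator of the noise. Write $\lambda_{k1}\ge\lambda_{k2}\ge\dots$ for the eigenvalues of its $k$th diagonal block.

**[A2]** For some $\gamma_U>1/2$, we have $\lambda_{kj}\le C_0j^{-2\gamma_U}$ for all $k,j$.

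Condition [A1](a) is Assumption [B] of Bücher and Decker (2026), and [A2] is the upper half of their eigenvalue condition. Condition [A1](b) uses the dependence measure of Wu (2005).

The general theorems concern a covariance operator $\Sigma$ on $\mathcal H$ with diagonal blocks $\Sigma_k$. Fix $\rho\in(0,1]$ and an integer $J\ge0$, and assume
$$\max_k\operatorname{Tr}\Sigma_k\le1,\qquad \max_k\sum_{j>J}\lambda_j(\Sigma_k)\le10^{-4}\rho^2.\tag{3.1}$$
Let $G\sim N(0,\Sigma)$ and put
$$\Lambda=(J+1)L/\rho,\qquad A(t)=\{y:\|y_k\|\le t_k\text{ for all }k\}.$$

### 3.2. Gaussian approximation

**Theorem 3.1** (Berry–Esseen bound for products of balls). *There are absolute constants $C,d$ with the following property. Let $X_1,\dots,X_n$ be $m$-dependent martingale differences in $\mathcal H$, with $\|X_i\|_\infty\le B/\sqrt n$ for some $B\ge1$. Suppose that the covariance $\Sigma$ of $S=\sum_iX_i$ satisfies (3.1). Then*
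$$\sup_{t\in[\rho,\infty)^K}\big|\mathbb P(S\in A(t))-\mathbb P(G\in A(t))\big|\le C\Lambda^d\,\frac{(m+1)B}{\sqrt n}.\tag{3.2}$$
*Moreover, for every $\Sigma$ satisfying (3.1), every $t\in[\rho,\infty)^K$ and every $\delta\ge0$,*
$$\mathbb P\big(G\in A(t+\delta\mathbf 1)\setminus A(t)\big)\le C\Lambda^d(\delta+n^{-1/2}).\tag{3.3}$$

Independent centered summands are the case $m=0$. The power of $n$ cannot be improved, since a normalized Rademacher sum has atoms of order $n^{-1/2}$ in $[1,3]$.

A condition on the spectral tail is also necessary. Take $K=1$, and let $\sqrt nX_i$ be independent and uniform on the signed basis vectors of $\mathbb R^p$. As $p\to\infty$, we have $\mathbb P(\|S\|\le1)\to1$, whereas $\mathbb P(\|G\|\le1)\to1/2$.

Now let $\mathbb B$ be a Brownian bridge in $\mathcal H$ with covariance $\mathcal K$, and put $B_{\mathcal J}=\max_{k\in\mathcal J}\sup_{u\in[0,1]}\|\mathbb B_k(u)\|$.

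**Theorem 3.2** (Approximation of CUSUM maxima). *Assume [A1] and [A2], and fix $\rho\in(0,1]$. For every nonempty $\mathcal J\subseteq\mathcal S^c$,*
$$\sup_{t\ge\rho}\Big|\mathbb P\Big(\max_{k\in\mathcal J}T_{n,k}\le t\Big)-\mathbb P(B_{\mathcal J}\le t)\Big|\le\frac{CL^d}{\sqrt n}.$$
*Here $d$ is absolute, and $C$ depends only on $C_0,\gamma_U,\rho$.*

### 3.3. Bootstrap validity and family-wise error control

Write $\mathbb P^*$ for probability conditional on the data.

**Theorem 3.3** (Multiplier bootstrap). *Let $X_1,\dots,X_n$ be $1$-dependent, with $\|X_i\|_\infty\le B/\sqrt n$ for some $B\ge1$. Suppose that $\Sigma=\sum_i\mathbb E\,X_i\otimes X_i$ satisfies (3.1), and put $S^*=\sum_ie_iX_i$. With probability at least $1-1/n$,*
$$\sup_{t\in[\rho,\infty)^K}\big|\mathbb P^*(S^*\in A(t))-\mathbb P(G\in A(t))\big|\le C\Lambda^dB/\sqrt n,$$
*where $C$ and $d$ are absolute.*

**Theorem 3.4** (Strong family-wise error control). *Assume [A1], [A2] and $\min_k\lambda_{k1}\ge1/C_0$. Put $\iota=0$ if the noise is i.i.d. and $\iota=1$ otherwise. For any configuration of changes,*
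$$\mathbb P\big(\widehat{\mathcal S}_\gamma\cap\mathcal S^c\neq\varnothing\big)-\gamma\le CL^d\Big(\sqrt{q/n}+\iota/q\Big).$$
*If $\mathcal S=\varnothing$, the absolute value of the left-hand side obeys the same bound. Here $d$ is absolute, and $C$ depends only on $C_0,\gamma_U,\gamma$.*

The choice $q=1$ gives $n^{-1/2}L^d$ for independent noise. The choice $q\asymp n^{1/3}$ gives $n^{-1/3}L^d$ in general.

## A. Notation and Definitions

### A.1. Conventions and reductions

Constants $C,c$ are absolute unless stated otherwise. We write $a\lesssim b$ for $a\le C\Lambda^Cb$. An event is *negligible* if its probability is $\lesssim(nK)^{-50}$. Each concentration inequality below is applied with failure probability at most $(nK)^{-100}$. Negligible events only multiply quantities of $L^2$-norm $\lesssim(nK)^{10}$, so they contribute $\lesssim n^{-2}$.

We use Talagrand's inequality in the form of Klein and Rio (2005). If $\Delta$ is the supremum of the absolute values of sums of independent centered terms, with terms bounded by $b$ and total variance at most $v$, then $\Delta\le2\mathbb E\Delta+C(\sqrt{vx}+bx)$ with probability at least $1-e^{-x}$. We also use the Hilbert-space Hoeffding and Bernstein inequalities for martingales (Pinelis, 1994).

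In Theorems 3.1 and 3.3 we may assume that $\mathcal H$ is finite-dimensional. Indeed, project each coordinate onto its leading eigenvectors. This preserves the hypotheses, and the probabilities of $A(t)$ converge as the ranks grow. For Theorem 3.3, conclude with Fatou's lemma.

Grouping $m$ consecutive summands and padding with zeros reduces Theorem 3.1 to $1$-dependent summands with $\|X_i\|_\infty\le R=(m+1)B/\sqrt n$. Then
$$\mathbb E[X_i\mid X_j:\ j<i\text{ or }j>i+1]=0.\tag{A.1}$$
In Theorem 3.3 put $R=B/\sqrt n$. The claims are trivial unless $R\le(C\Lambda^C)^{-1}$, so we assume this with $C$ as large as needed.

### A.2. Admissible operators and typical points

Write
$$\|u\|_1=\sum_k\|u_k\|,\qquad (u,v)_\Sigma=\langle u,\Sigma v\rangle,\qquad |u|^2=(u,u)_\Sigma.$$
By (3.1), $|u|\le\|u\|_1$. For a symmetric operator $\Theta$, put $\Theta[u,v]=\langle u,\Theta v\rangle$ and $\Theta[u]=\Theta[u,u]$. Call $\Theta$ *$r$-admissible* if its diagonal blocks satisfy $|\operatorname{Tr}\Theta_k|\le r$ and
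$$|\Theta[u]|\le r\|u\|_1|u|+r^2\|u\|_1^2\qquad\text{for all }u.$$
The parameters add under sums. For $r\le1$, polarization gives $|\Theta[u,v]|\le4r\|u\|_1\|v\|_1$.

Let $\sigma=c\rho/\sqrt{J+L}$, with $c$ small. Let $\mathcal Y$ be the symmetric convex set of all $y$ such that
$$\langle u,y\rangle\le\tfrac\rho4\big(|u|/\sigma+\|u\|_1\big)$$
for every $u$ supported on at most two coordinates.

### A.3. Smoothing

Fix $t\in[\rho,\infty)^K$ and define
$$h_k(y)=\frac{\|y_k\|^2-t_k^2}{2t_k},\qquad u_k(y)=\nabla h_k(y)=\frac{y_k}{t_k},\qquad M=\max_kh_k.$$
Thus $A(t)=\{M\le0\}$. We regard $u_k$ as an element of $\mathcal H$.

Let $\epsilon\ge n^{-1/2}$ satisfy $\epsilon':=100L\epsilon\le\zeta_1:=\rho/(200L)$. All implicit constants are uniform in $\epsilon$. For $|z|\le\rho/8$ put
$$\nu_k=e^{(h_k-z)/\epsilon},\quad\Phi_z=\exp\Big(-\sum_k\nu_k\Big),\quad p_k=\frac{\nu_k\Phi_z}\epsilon,\quad p_{kl}=\frac{\nu_k\nu_l\Phi_z}{\epsilon^2}.$$
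Then
$$\Phi_{z-\epsilon'}-n^{-2}\le\mathbf 1\{M\le z\}\le\Phi_{z+\epsilon'}+n^{-2}.\tag{A.2}$$
Also $\partial_z\Phi_z=\sum_kp_k$ and $\nabla p_k=p_ku_k/\epsilon-\sum_lp_{kl}u_l$. With $\langle\cdot,\cdot\rangle$ the trace pairing,
$$\langle\Theta,\nabla^2\Phi_z\rangle=-\sum_k\Theta[\nabla p_k,u_k]-\sum_kp_k\operatorname{Tr}\Theta_k/t_k.\tag{A.3}$$

If $y\in\mathcal Y$ and $M(y)\le z+\epsilon'$, define the active set $I(y)=\{k:h_k(y)\ge z-\epsilon'\}$. Otherwise put $I(y)=\varnothing$. Since $\|u_k\|^2\le2+\log_+\nu_k$,
$$p_k(1+\|u_k\|^2)\le C/\epsilon,\qquad p_{kl}(1+\|u_k\|^2)(1+\|u_l\|^2)\le C/\epsilon^2.\tag{A.4}$$
Both bounds gain a factor $(nK)^{-50}$ if $y\in\mathcal Y$ and one of the indices is not active.

For active $k$ we have $|h_k|\le\rho/4$. Hence $\|u_k\|^2\le3/2$ and $\langle u_k,y\rangle\ge\rho/2$. The definition of $\mathcal Y$ now gives
$$|au_k+(1-a)u_l|\ge\sigma/2,\qquad k,l\in I(y),\ a\in[0,1].\tag{A.5}$$

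Let $\bar u_k$ be the projection of $u_k$ onto the ball of radius $2$ in $\mathbb H_k$. Put $\sigma_k=\max(|\bar u_k|,\sigma/2)$ and $\hat u_k=\bar u_k/\sigma_k$. These functions of $y_k$ have bounds and Lipschitz constants $\lesssim1$. For active $k$ we have $\sigma_k=|u_k|$ and $|\hat u_k|=1$. Finally, set
$$W_{kl}=\sigma_k\sigma_lp_{kl}\mathbf 1\{k\ne l,\ k,l\in I(y)\},\qquad \mathcal E_k=\tfrac12\sum_lW_{kl}|\hat u_k-\hat u_l|^2.$$

### A.4. Paths

Let $n^{-1/2}\le r_0\le1$. An *$r_0$-path from a random vector $S$* is a family
$$Y_\alpha=x_\alpha+\sqrt s\,G,\qquad s=1-e^{-\alpha},$$
together with random symmetric operators $\Theta_\alpha$. We require the following whenever $\alpha\le100L$ and $s\ge r_0^2$.

* **(P1)** The pair $(x_\alpha,\Theta_\alpha)$ is independent of $G$. Also $\mathbb E\|x_{\alpha,k}\|^2\le2e^{-\alpha}$ and $\mathbb E\|\Theta_\alpha\|_{\rm Tr}^2\lesssim(nK)^8$.
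* **(P2)** For every $\Phi_z$ as above, $\frac{d}{d\alpha}\mathbb E\Phi_z(Y_\alpha)=\mathbb E\langle\Theta_\alpha,\nabla^2\Phi_z(Y_\alpha)\rangle$.
* **(P3)** Outside a negligible event, $Y_\alpha\in\mathcal Y$, $\|Y_\alpha-S\|_\infty\lesssim\sqrt s$, and $\Theta_\alpha$ is $(r_0/\sqrt s)$-admissible.

## B. Proofs of Main Theorems

**Proof of Theorem 3.1.** Lemma C.6 supplies an $r_0$-path from $S$ with $r_0\lesssim R$. Proposition C.5 then gives (3.2).

The bound (3.3) is trivial unless $\delta\le\rho/32$ and the choice $\epsilon=n^{-1/2}$ satisfies $\epsilon'\le\zeta_1$. In that case $A(t+\delta\mathbf 1)\subseteq\{M\le2\delta\}$, and (C.2) applies. ∎

**Proof of Theorem 3.3.** Put $\hat\Sigma=\sum_iX_i\otimes X_i$ and treat even and odd indices separately. By Lemma C.1(a), $\hat\Sigma-\Sigma$ is $r_0$-admissible outside a negligible event, where $r_0=CRL^2$.

Apply Lemma C.1(b) to the vectors $e_i\mathbf 1\{|e_i|\le C\sqrt L\}X_i$. This gives $S^*\in\frac23\mathcal Y$ except with unconditional probability $C(nK)^{-100}$. By Markov's inequality, with probability at least $1-1/n$ the operator $\hat\Sigma-\Sigma$ is $r_0$-admissible and $\{S^*\notin\frac23\mathcal Y\}$ is negligible under $\mathbb P^*$.

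For such data, take
$$x_\alpha=e^{-\alpha/2}S^*,\qquad\Theta_\alpha=\tfrac12e^{-\alpha}(\Sigma-\hat\Sigma).$$
Property (P1) is immediate, and Gaussian integration by parts gives (P2). Property (P3) holds because $G\in\frac13\mathcal Y$ outside a negligible event and $\|y\|_\infty\lesssim1$ on $\mathcal Y$. Apply Proposition C.5 under $\mathbb P^*$. ∎

In the next two proofs, constants may depend on the parameters listed in the theorems.

**Proof of Theorem 3.2.** We first record two facts. Let $V$ be a random element whose coordinates are within $n^{-2}$ in $L^2$ of those of a centered element with covariance $\mathcal K$. Let $B'_N$ be the analogue of $B_{\mathcal J}$ on the grid $\{s/N:s\in[N]\}$, where $N\le n$, for a bridge with covariance $\mathbb EV\otimes V$.

First, couple the two bridges through the joint second-moment operator. Lévy's inequality and Gaussian concentration give, outside a negligible event,
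$$|B_N'-B_{\mathcal J}|\le C\sqrt{L/N}.\tag{B.1}$$

Second, regard the grid bridge as a vector with coordinates $(s,k)$, and divide it by a constant. By [A2], it satisfies (3.1) at any prescribed fixed level $\rho$, with $J\le C$, once $n\ge C$. Thus (3.3) and (B.1) with $N=n$ give
$$\mathbb P(t\le B_{\mathcal J}\le t+\delta)\le CL^d(\delta+n^{-1/2}),\qquad t\ge\rho/2.\tag{B.2}$$

Now take $D^{(i)}$ from Lemma C.7 and define
$$X_{i,(s,k)}=n^{-1/2}\big(\mathbf 1\{i\le s\}-s/n\big)D_k^{(i)}.$$
The CUSUM weights have at most three jumps, each of size at most $n^{-1/2}$. By Lemma C.7, $\max_{k\in\mathcal J}T_{n,k}$ is therefore within $CL^3/\sqrt n$ of $\|\sum_iX_i\|_\infty$ outside a negligible event.

The sum $\sum_iX_i$ has the covariance of the grid bridge for $V=D^{(0)}$. Theorem 3.1 applies with at most $nK$ coordinates, $m\le CL$ and $B\le CL^2$. Combine it with (B.1) and (B.2). ∎

**Proof of Theorem 3.4.** Assume that $\mathcal J=\mathcal S^c$ is nonempty, and let $F$ be the distribution function of $B_{\mathcal J}$. Since $\lambda_{k1}\ge1/C_0$, we can fix $\rho$ with $F(\rho)\le(1-\gamma)/2$. We may assume $q\ge m$, with $m$ from Lemma C.7, because otherwise the claim is trivial.

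Put $V_\ell=\sum_{i\le q}w_iD^{((\ell-1)q+i)}$. Since $\sum_iw_i^2=1$, these vectors have the covariance of $D^{(0)}$. They are $1$-dependent, and $\|V_\ell\|_\infty\le CL^3$ outside a negligible event. Truncate them at this level and apply Theorem 3.3 with $N$ summands, followed by (B.1) and (B.2). With probability at least $1-2/N$, the conditional law of the bootstrap maximum over $\mathcal J$ built from the $V_\ell$ is within $CL^d/\sqrt N$ of $F$ on $[\rho/2,\infty)$.

For $k\in\mathcal J$, Lemma C.7 with indicator weights gives, outside a negligible event,
$$\sum_i\|\hat\varepsilon_k^{(i)}-\varepsilon_k^{(i)}\|^2=\frac{\|\sum_{i\le\hat\omega_k}\varepsilon_k^{(i)}\|^2}{\hat\omega_k}+\frac{\|\sum_{i>\hat\omega_k}\varepsilon_k^{(i)}\|^2}{n-\hat\omega_k}\le CL^6.$$
The taper satisfies $\sum_{i=0}^q(w_{i+1}-w_i)^2\le\pi^2/q^2$. A second use of Lemma C.7 therefore yields
$$\frac1N\sum_\ell\|\hat V_{\ell k}-V_{\ell k}\|^2\le CL^6(N^{-1}+\iota q^{-2}).$$
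By conditional Gaussian concentration, replacing $V_\ell$ by $\hat V_\ell$ moves the bootstrap maximum by at most $CL^4(N^{-1/2}+\iota/q)$, except with conditional probability $1/n$.

Put $\delta_n=CL^d(\sqrt{q/n}+\iota/q)$. By (B.2), with probability at least $1-\delta_n$,
$$\sup_{t\ge\rho}\Big|\mathbb P^*\Big(\max_{k\in\mathcal J}T_k^*\le t\Big)-F(t)\Big|\le\delta_n.$$
We may assume $\delta_n<\min(\gamma,1-\gamma)/8$. On this event, the conditional $(1-\gamma)$-quantile of the maximum over $\mathcal J$ lies between $c_-$ and $c_+$, where $c_\pm=F^{-1}(1-\gamma\pm2\delta_n)>\rho$.

This quantile is at most $\hat c$. Theorem 3.2 therefore bounds the family-wise error by $1-F(c_-)+2\delta_n\le\gamma+4\delta_n$. If $\mathcal S=\varnothing$, the quantile equals $\hat c$. The error is then at least $1-F(c_+)-2\delta_n\ge\gamma-5\delta_n$, since (B.2) bounds the jumps of $F$ by $\delta_n$. ∎

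## C. Supporting Results

### C.1. Concentration

Part (a) below is a restricted isometry estimate. Its proof follows the chaining method of Rudelson and Vershynin (2008).

**Lemma C.1.** *Let $Z_1,\dots,Z_n$ be independent, with $\|Z_i\|_\infty\le R'$ for some $R'\ge n^{-1/2}$ and $\sum_i\mathbb EZ_i\otimes Z_i\preceq\Sigma$. The following hold outside a negligible event.*

*(a) The operator $\Theta=\sum_i(Z_i\otimes Z_i-\mathbb EZ_i\otimes Z_i)$ is $CR'L^2$-admissible.*

*(b) We have $G\in\frac13\mathcal Y$. If the $Z_i$ are centered and $R'L\le c\rho$, then also $\sum_iZ_i\in\frac13\mathcal Y$.*

*Proof.* (a) The trace bound follows from Bernstein's inequality. For the other bound, condition on the $Z_i$ and consider the seminorm $\max_i|\langle u,Z_i\rangle|$. We claim that, for $\delta\le R'$, the set $\{\|u\|_1\le1\}$ has $\delta$-entropy at most $CR'^2L^2/\delta^2$.

Given $u$, average $N=\lceil CR'^2L/\delta^2\rceil$ independent draws, each equal to $u_k/\|u_k\|$ with probability $\|u_k\|$ and to zero with the remaining probability. By Hoeffding's inequality, some realization is within $\delta/2$ of $u$. There are at most $(K+1)^N$ possible lists $k_1,\dots,k_N$ of coordinates.

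For a fixed list, the pairing of the average with $Z_i$ is the inner product of a vector in the unit ball of $\bigoplus_j\mathbb H_{k_j}$ with $N^{-1/2}(Z_{i,k_j})_j$. The latter has norm at most $R'$. The dual Sudakov inequality bounds the $\delta/2$-entropy of this class by $CR'^2L/\delta^2$, which proves the claim.

Let $\Delta_b=\sup\{|\Theta[u]|:\|u\|_1\le1,\ |u|\le b\}$. On this index set, $\sum_i\langle u,Z_i\rangle^2\le b^2+\Delta_b$. Symmetrization and Dudley's integral, truncated at $R'/\sqrt n$, give
$$\mathbb E\Delta_b\le CR'L^2(b^2+\mathbb E\Delta_b)^{1/2}.$$
Talagrand's inequality, with variance $R'^2b^2$, now yields $\Delta_b\le C(R'L^2b+R'^2L^4)$ simultaneously for $b=2^jR'$, $0\le j\le CL$. Homogeneity finishes the proof.

(b) Fix two coordinates, and let $\Sigma'$ and $y$ be the corresponding parts of $\Sigma$ and of the sum. Put $A=(\Sigma'+\sigma^2)^{-1/2}$. By Ky Fan's principle, the eigenvalues of $\Sigma'$ beyond the first $2J$ sum to at most $2\cdot10^{-4}\rho^2$. Hence $\sigma^2\mathbb E\|Ay\|^2\le2J\sigma^2+2\cdot10^{-4}\rho^2$. Talagrand's inequality gives
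$$\sigma\|Ay\|\le2(2J\sigma^2+2\cdot10^{-4}\rho^2)^{1/2}+C\sigma\sqrt L+CR'L\le\rho/12.$$
Now use $\langle u,y\rangle\le(|u|+\sigma\|u\|_1)\|Ay\|$ and a union bound over pairs. For $G$, use Gaussian concentration instead. ∎

### C.2. Electrical networks

Consider a graph on $V$ with oriented incidence matrix $\nabla$ and diagonal conductance matrix $\kappa$. Put
$$\Pi=\kappa^{1/2}\nabla(\nabla^\top\kappa\nabla)^+\nabla^\top\kappa^{1/2}.$$
Theorem 1.5 of Schild, Rao and Srivastava (2018) states that the matrix $(|\Pi_{ef}|)$ has spectral norm at most $C\log^2|V|$, for all conductances. By the triangle inequality, this has the following consequence for functions with values in any normed space. If $\nabla^\top\kappa\nabla x=\nabla^\top\kappa h$, then
$$\sum_e\kappa_e\|\nabla_ex\|^2\le C\log^4|V|\sum_e\kappa_e\|h_e\|^2.\tag{C.1}$$

**Lemma C.2** (Network inequality). *Let $V$ be finite, and let $u:V\to\mathcal H$ satisfy $\|u_v\|_1\le1$. Let $w_e,a_e\ge0$ be indexed by pairs of vertices, and let $m_v\ge0$. Suppose that, for all $\psi:V\to\mathcal H$,*
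$$\Big|\sum_ew_e(\nabla_eu,\nabla_e\psi)_\Sigma\Big|\le\sum_ea_e|\nabla_e\psi|+\sum_vm_v|\psi_v|.$$
*If $\Theta$ is $r$-admissible with $r\le1$, then*
$$\Big|\sum_ew_e\Theta[\nabla_eu]\Big|\le Cr\log\frac2r\,\log^4(|V|+2)\Big(\sum_ea_e\|\nabla_eu\|_1+\sum_vm_v+r\sum_ew_e\Big).$$

*Proof.* By a limiting argument, we may assume $m_v>0$ and replace $\|\nabla_eu\|_1$ on the right by a positive upper bound $\ell_e$. Denote the resulting bracket by $\mathcal C$.

Add a ground vertex, at which all functions vanish. Give the edge from $v$ to the ground the conductance $m_v$, and give every other edge the conductance $c_e=a_e/\ell_e+rw_e$. Writing $c_e$ for all these conductances, put
$$\|x\|_c^2=\sum_ec_e\|\nabla_ex\|_1^2,\qquad|x|_c^2=\sum_ec_e|\nabla_ex|^2.$$
Then $\|u\|_c^2\le4\mathcal C$. By Cauchy–Schwarz, the right-hand side of the hypothesis is at most $\sqrt{\mathcal C}\,|\psi|_c$.

Let $\mathcal M\succ0$ and $\mathcal L$ be the grounded Laplacians of $c$ and $w$. For $\tau\ge0$ define
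$$x_\tau=(\mathcal M+\tau\mathcal L)^{-1}\mathcal Lu.$$
Expand $u=\sum_ju_j\phi_j$ in an $\mathcal M$-orthonormal basis with $\mathcal L\phi_j=\mu_j\mathcal M\phi_j$. The coefficients of $x_\tau$ are $\mu_ju_j/(1+\tau\mu_j)$. Since $\int_0^\infty\mu^2(1+\tau\mu)^{-2}d\tau=\mu$,
$$\sum_ew_e\Theta[\nabla_eu]=\int_0^\infty\sum_ec_e\Theta[\nabla_ex_\tau]\,d\tau.$$

The hypothesis with $\psi=x_0$ reads $|x_0|_c^2\le\sqrt{\mathcal C}\,|x_0|_c$. The expansion then gives $|x_\tau|_c\le|x_0|_c\le\sqrt{\mathcal C}$.

Next apply (C.1) in the norm $\|\cdot\|_1$, with $\kappa=c+\tau w$. The function $x_\tau$ corresponds to $h=(w/\kappa)\nabla u$, and $w^2/\kappa\le c/r^2$. The function $u-\tau x_\tau$ corresponds to $h=(c/\kappa)\nabla u$, and $c^2/\kappa\le c$. Together these give
$$\|x_\tau\|_c\le C\log^2(|V|+2)\sqrt{\mathcal C}\,\min(1/r,1/\tau).$$

By admissibility, the integrand is at most $r\|x_\tau\|_c|x_\tau|_c+r^2\|x_\tau\|_c^2$ in absolute value. Integrate, using $|x_\tau|_c\le\sqrt{\mathcal C}$ for $\tau\le1$ and $|x_\tau|_c\le\|x_\tau\|_c$ for $\tau>1$. ∎

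### C.3. Gaussian comparison bounds

In the next two results, $|z|\le\rho/8$, $s\in[\epsilon^2,1]$ and $Y=x+\sqrt sG$. We assume that $x$ is independent of $G$ and that $\{Y\notin\mathcal Y\}$ is negligible. Put
$$\mathcal D=\mathbb E\sum_kp_k(Y),\qquad\mathcal E=\mathbb E\sum_k\mathcal E_k(Y),\qquad\mathcal P=\mathbb P\big(|M(Y)-z|\le\epsilon'+3\sqrt s/\rho\big).$$

Lemma C.3 adapts the normal-cone argument of Nazarov (2003). For polyhedra, related estimates on intersections of facets appear in Fang et al. (2023) and Chernozhukov et al. (2026).

**Lemma C.3** (Boundary estimates). *We have $\mathcal D\lesssim\mathcal P/\sqrt s+n^{-2}$ and $\mathcal E\lesssim\mathcal P/s+n^{-2}$. Consequently, for $\delta\ge0$ and $z,z+\delta\in[-\rho/16,\rho/16]$,*
$$\mathbb P(z<M(G)\le z+\delta)\lesssim\delta+\epsilon.\tag{C.2}$$

**Proposition C.4** (Hessian bound). *Suppose that $(x,\Theta)$ is independent of $G$ and that $\Theta$ is $r$-admissible, where $n^{-1/2}\le r\le\epsilon/\sqrt s$. Then*
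$$|\mathbb E\langle\Theta,\nabla^2\Phi_z(Y)\rangle|\lesssim r\mathcal P/s+n^{-1}.$$

**Proposition C.5** (Comparison along a path). *If there is an $r_0$-path from $S$, then*
$$|\mathbb P(S\in A(t))-\mathbb P(G\in A(t))|\lesssim r_0.$$

*Proof of Lemma C.3.* Condition on $x$ and write $G=\Sigma^{1/2}g$ with $g$ standard normal. The functions $\tilde h_k(g)=h_k(Y)-z$ are convex, with gradients $\sqrt s\,\Sigma^{1/2}u_k$.

Let $\tau_1,\dots,\tau_K$ be i.i.d., independent of $g$, with $\mathbb P(\tau_k>a)=\exp(-e^{a/\epsilon})$. For $F\subseteq[K]$ of size one or two, write $p_F$ for $p_k$ or $p_{kl}$. Then $p_F$ is the density of $\tau_F$ at $\tilde h_F(g)$, multiplied by $\mathbb P(\tau_l>\tilde h_l(g)\text{ for }l\notin F)$. Let $\Gamma_F$ be the Gram determinant of $(u_k)_{k\in F}$ in $(\cdot,\cdot)_\Sigma$.

Choose $Q=C\sqrt L\ge4$ so that $\{\|G\|_\infty>Q\}$ is negligible. Consider the map
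$$(g,a,\tau_{F^c})\mapsto(g+\Delta,\tau),\qquad\Delta=\sum_{k\in F}a_k\nabla\tilde h_k(g),\quad\tau_F=\tilde h_F(g).$$
Its domain is given by $F\subseteq I(Y)$, $\Gamma_F>0$, $\|G\|_\infty\le Q$, $0<a_k<(Q\sqrt s)^{-1}$, and $\tau_l>\tilde h_l(g)$ for $l\notin F$.

The point $g$ is the metric projection of $g+\Delta$ onto the convex set $\{\tilde h_l\le\tau_l\text{ for all }l\}$, and $F$ is the set of constraints that bind at $g$. Hence the map is injective, and different sets $F$ have disjoint images.

Let $\mathsf J$ be the matrix with columns $\nabla\tilde h_k$, $k\in F$, and let $\mathsf B=\sum_ka_k\nabla^2\tilde h_k\succeq0$. The Jacobian is the absolute determinant of
$$\begin{pmatrix}\mathrm{Id}+\mathsf B&\mathsf J\\ \mathsf J^\top&0\end{pmatrix}.$$
This equals $\det(\mathsf J^\top\mathsf J)$ times the determinant of the compression of $\mathrm{Id}+\mathsf B$ to $\ker\mathsf J^\top$. It is therefore at least $s^{|F|}\Gamma_F$.

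We have $\|\Delta\|\le1$ and $|\langle g,\Delta\rangle|\le4$, so the Gaussian density decreases by a factor of at most $e^5$. The shift moves $Y$ by at most $\sqrt s$ in $\|\cdot\|_\infty$, and hence moves $M(Y)$ by at most $3\sqrt s/\rho$. Thus the images lie in the event defining $\mathcal P$. Changing variables gives, for $j=1,2$,
$$\Big(\frac{\sqrt s}Q\Big)^j\,\mathbb E\sum_{|F|=j}p_F\Gamma_F\mathbf 1\{F\subseteq I(Y),\ \|G\|_\infty\le Q\}\le e^5\mathcal P.$$

For active indices, (A.5) gives $\Gamma_{\{k\}}\ge\sigma^2/4$ and $|\hat u_k+\hat u_l|\ge\sigma/2$. Also
$$\Gamma_{\{k,l\}}=\tfrac14\sigma_k^2\sigma_l^2|\hat u_k-\hat u_l|^2|\hat u_k+\hat u_l|^2.$$
The bounds on $\mathcal D$ and $\mathcal E$ follow, with (A.4) covering the omitted terms.

Taking $x=0$ and $s=1$ gives $\partial_z\mathbb E\Phi_z(G)\lesssim1$. Together with (A.2), this proves (C.2). ∎

*Proof of Proposition C.4.*

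*Step 1: the Laplacian.* For active $k$ put $\beta_k=p_ku_k/\epsilon-\sum_{l\in I(y)}p_{kl}u_l$, and put $\beta_k=0$ otherwise. By (A.4),
$$\mathbb E\sum_k\|\nabla p_k-\beta_k\|_1(1+\|u_k\|)\lesssim n^{-2}.$$
The last sum in (A.3) has expectation at most $r\mathcal D/\rho$ in absolute value. It therefore suffices to bound $\mathbb E\sum_k\Theta[\beta_k,u_k]$.

For active $k$, there is a scalar $\chi_k$ such that
$$\sigma_k\beta_k=\sum_lW_{kl}(\hat u_k-\hat u_l)+\chi_k\hat u_k.$$
Pairing with $\hat u_k$ shows that $\chi_k=(\beta_k,\bar u_k)_\Sigma-\mathcal E_k$. Define $Q_k\psi=\sigma_k\{\psi-(\psi,\hat u_k)_\Sigma\hat u_k\}$, which is symmetric for $(\cdot,\cdot)_\Sigma$. We obtain
$$\sum_lW_{kl}(\hat u_k-\hat u_l)=Q_k\beta_k+\mathcal E_k\hat u_k,\tag{C.3}$$
$$\sum_k\Theta[\beta_k,u_k]=\sum_{k<l}W_{kl}\Theta[\hat u_k-\hat u_l]+\sum_k\{(\beta_k,\bar u_k)_\Sigma-\mathcal E_k\}\Theta[\hat u_k].\tag{C.4}$$

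*Step 2: a random tree.* Take a rooted tree of depth $H=\lceil20L\rceil$ in which every internal node has $N=(nK)^{20}$ children. Put $\delta_j=4^{-j}s$ for $j<H$, and $\delta_H=0$. Assign the point $x$ to the root. To a node $v$ at depth $j\ge1$, with parent $v^-$, assign
$$y_v=y_{v^-}+\sqrt{\delta_{j-1}-\delta_j}\,G_v,$$
where the $G_v$ are independent copies of $G$. Jointly with $\Theta$, every leaf has the law of $Y$.

Give a node at depth $j$ the weight $\pi_v=N^{-j}$, and define
$$b_k(v)=\mathbb E_G\nabla p_k(y_v+\sqrt{\delta_j}G),\qquad\ell_k(v)=\|y_{v,k}-y_{v^-,k}\|.$$
For an internal node, let $\mathrm{res}_k(v)$ be the average of $b_k$ over its children minus $b_k(v)$. Given $y_v$, this is an average of $N$ independent centered terms of size at most $CK/\epsilon^2$. Hence $\mathbb E|\mathrm{res}_k(v)|\le CK\epsilon^{-2}N^{-1/2}$.

For $j<H$, Gaussian integration by parts gives
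$$(\psi,b_k(v))_\Sigma=\delta_j^{-1/2}\,\mathbb E_G\big[p_k(y_v+\sqrt{\delta_j}G)\langle\psi,G\rangle\big].$$
Split this expectation according to whether $|\langle\psi,G\rangle|\le C\sqrt L|\psi|$. Since $0\le p_k\le1/\epsilon$,
$$|b_k(v)|\le\delta_j^{-1/2}\Big\{C\sqrt L\,\mathbb E_Gp_k(y_v+\sqrt{\delta_j}G)+\epsilon^{-1}(nK)^{-50}\Big\}.\tag{C.5}$$

For nodes other than the root, put $a_k(v)=\pi_v|b_k(v)|$. Let $m_k(v)$ be the sum of those of the following terms that apply:

* $a_k(v)\ell_k(v)$, if $v$ is not the root;
* $\pi_v|\mathrm{res}_k(v)|$, if $v$ is internal;
* $|b_k(v)|$, if $v$ is the root;
* $\pi_v\{|b_k(v)-\beta_k(y_v)|+\mathcal E_k(y_v)\}$, if $v$ is a leaf.

At depths $1\le j<H$ we have $\ell_k(v)\le2\sqrt{\delta_j}\|G_{v,k}\|$, which cancels the factor $\delta_j^{-1/2}$ in (C.5). By the tower property, the first term contributes $\lesssim\mathcal D+n^{-2}$ in expectation at each such depth. At depth $H$ it contributes $\lesssim n^{-2}$, because $\delta_{H-1}\le4^{1-H}$. Applying (C.5) also at the root, we find
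$$\mathbb E\sum_{v,k}m_k(v)\lesssim\mathcal D/\sqrt s+\mathcal E+n^{-1}.\tag{C.6}$$

*Step 3: summation by parts.* Fix a realization of the tree. For any vectors $\varphi_k(v)$, telescoping over the levels gives
$$\begin{aligned}\sum_{v\text{ leaf}}\pi_v(\varphi_k(v),b_k(v))_\Sigma={}&(\varphi_k(\mathrm{root}),b_k(\mathrm{root}))_\Sigma+\sum_{v\text{ internal}}\pi_v(\varphi_k(v),\mathrm{res}_k(v))_\Sigma\\&+\sum_{v\ne\mathrm{root}}\pi_v(\varphi_k(v)-\varphi_k(v^-),b_k(v))_\Sigma.\end{aligned}$$
Therefore
$$\Big|\sum_{v\text{ leaf},\,k}\pi_v(\varphi_k(v),\beta_k(y_v))_\Sigma\Big|\le\sum_{v\ne\mathrm{root},\,k}a_k(v)|\varphi_k(v)-\varphi_k(v^-)|+\sum_{v,k}m_k(v)|\varphi_k(v)|.\tag{C.7}$$

*Step 4: the network.* Let $V$ consist of all pairs $(v,k)$, so that $\log|V|\le CL^2$. Assign to $(v,k)$ the vector $\hat u_k(y_v)$, whose norm is $\lesssim1$. For each leaf $v$, join $(v,k)$ and $(v,l)$ with weight $w=\pi_vW_{kl}(y_v)$. Join $(v,k)$ and $(v^-,k)$ with weight $a=a_k(v)$.

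Given $\psi:V\to\mathcal H$, use (C.3) and apply (C.7) to $\varphi_k(v)=Q_k(y_v)\psi_k(v)$. Since $Q_k$ is bounded and Lipschitz,
$$|\varphi_k(v)-\varphi_k(v^-)|\lesssim|\psi_k(v)-\psi_k(v^-)|+\ell_k(v)|\psi_k(v)|.$$
So the hypothesis of Lemma C.2 holds after rescaling the vectors and weights by factors $\lesssim1$. Moreover, $\sum_ea_e\|\nabla_e\hat u\|_1\lesssim\sum_{v,k}m_k(v)$. The leaf average of the first sum in (C.4) is therefore, in absolute value,
$$\lesssim r\sum_{v,k}m_k(v)+r^2\sum_ew_e.$$

For the second sum in (C.4), apply (C.7) to $\varphi_k=\Theta[\hat u_k]\bar u_k$. This field has bound and Lipschitz constant $\lesssim r$. Also $|\Theta[\hat u_k]|\lesssim r$. Hence the leaf average of the second sum is $\lesssim r\sum_{v,k}m_k(v)$ in absolute value.

Finally, $\sum_{k,l}p_{kl}=\epsilon^{-1}(\sum_l\nu_l)\sum_kp_k$, and this is at most $n^{-2}$ unless $\sum_l\nu_l\le CL$. Thus $r\,\mathbb E\sum_ew_e\lesssim\mathcal D/\sqrt s+n^{-1}$, because $r/\epsilon\le1/\sqrt s$. Take expectations over the tree and use (C.6) and Lemma C.3. ∎

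*Proof of Proposition C.5.* We use a recursion for the boundary layer, a device also employed by Lopes and Masini (2026). Let $\epsilon\ge r_0$, to be chosen below, and define $\alpha_0$ by $1-e^{-\alpha_0}=\epsilon^2$. Put
$$\varrho(\zeta)=\sup_{\alpha_0\le\alpha\le100L}\ \sup_{|z|\le\zeta}\big|\mathbb P(M(Y_\alpha)\le z)-\mathbb P(M(G)\le z)\big|.$$

Suppose that $\zeta+3\zeta_1\le\rho/16$ and $|z|\le\zeta+\epsilon'$. The layer defining $\mathcal P$ has half-width $\lesssim\sqrt s$. If this half-width is at most $\zeta_1$, then (C.2) gives
$$\mathcal P\lesssim\sqrt s+\varrho(\zeta+3\zeta_1).$$
Otherwise $1\lesssim\sqrt s$, and the same bound is trivial.

Replace $\Theta_\alpha$ by zero on the negligible event where it is not admissible. By (P2) and Proposition C.4 with $r=r_0/\sqrt s$,
$$\Big|\frac d{d\alpha}\mathbb E\Phi_z(Y_\alpha)\Big|\lesssim\frac{r_0}s+\frac{r_0}{s^{3/2}}\,\varrho(\zeta+3\zeta_1)+\frac1n.$$
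At $\alpha=100L$, (P1) gives $|\mathbb E\Phi_z(Y_\alpha)-\mathbb E\Phi_z(G)|\lesssim1/n$. Integrate in $\alpha$, and use (A.2) and (C.2). This yields
$$\varrho(\zeta)\le\Lambda_1\Big\{\epsilon+\frac{r_0}\epsilon\,\varrho(\zeta+3\zeta_1)\Big\},$$
where $\Lambda_1=C\Lambda^C$ does not depend on $\epsilon$.

Choose $\epsilon=3\Lambda_1r_0$. The proposition is trivial if this choice violates $\epsilon'\le\zeta_1$. Iterate the inequality $\lceil L\rceil$ times, starting from $\zeta=\zeta_1$. All arguments stay below $7L\zeta_1<\rho/16$, and we obtain $\varrho(\zeta_1)\lesssim r_0$.

By (P3), $\|Y_{\alpha_0}-S\|_\infty\le\delta$ outside a negligible event, for some $\delta\lesssim\epsilon$. We may assume $2\delta\le\zeta_1$. Outside that event,
$$\{M(Y_{\alpha_0})\le-\delta\}\subseteq\{M(S)\le0\}\subseteq\{M(Y_{\alpha_0})\le2\delta\}.$$
The bound on $\varrho(\zeta_1)$ and (C.2) complete the proof. ∎

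### C.4. Interpolation

Random deletion of summands is also used by Gao and Zhang (2026) and Aronow and Lopatto (2026). We add uniform multipliers, which make the derivative an exact second-order expression.

**Lemma C.6.** *In the reduced setting of Theorem 3.1, there is an $r_0$-path from $S$ with $r_0\lesssim R$.*

*Proof.* Put $X_j=0$ for $j\notin[n]$. A *defect* $(j,\ell,U)\in\mathbb Z\times\mathbb N_0\times[0,1]$ multiplies $X_j$ by $U$ and $X_{j-\ell},\dots,X_{j-1}$ by zero. Let the defects meeting $[n]$ form a Poisson process with intensity $\frac3{10}\alpha2^{-\ell}\,dU$, independent of everything else. Its total intensity is finite.

Let $\xi_j$ be the product of the factors received by $X_j$, and put $x_\alpha=\sum_j\xi_jX_j$. For $j\in[n]$,
$$\mathbb E\xi_j^2=\exp\Big\{-\tfrac3{10}\alpha\sum_\ell2^{-\ell}(\ell+\tfrac23)\Big\}=e^{-\alpha}.$$

*The derivative.* Let $Y^{j,\ell,U}$ be $Y_\alpha$ with the additional defect $(j,\ell,U)$, and let $\phi_{j\ell}(U)=\mathbb E\Phi_z(Y^{j,\ell,U})$. By the perturbation formula for Poisson processes (Last and Penrose, 2017), the change of intensity contributes
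$$\tfrac3{10}\sum_{j,\ell}2^{-\ell}\Big\{\int_0^1\phi_{j\ell}-\mathbb E\Phi_z(Y_\alpha)\Big\}$$
to the derivative in (P2).

We have $\phi_{j\ell}(0)=\phi_{j+1,\ell+1}(1)$ and $\phi_{j0}(1)=\mathbb E\Phi_z(Y_\alpha)$. Telescope along each run of zeros and use $\sum_{\ell'>\ell}2^{-\ell'}=2^{-\ell}$. This replaces the braces by
$$\int_0^1\phi_{j\ell}+\phi_{j\ell}(0)-2\phi_{j\ell}(1)=-\tfrac32\phi_{j\ell}'(0)-\int_0^1\varkappa(U)\phi_{j\ell}''(U)\,dU,$$
where $\varkappa(U)=2(1-U)-(1-U)^2/2$. Here
$$\phi''_{j\ell}(U)=\mathbb E\,\nabla^2\Phi_z(Y^{j,\ell,U})[\xi_jX_j].$$
The vector $Y^{j+1,\ell+1,0}$ involves neither $X_j$ nor $X_{j+1}$. By (A.1), $\mathbb E\langle\nabla\Phi_z(Y^{j+1,\ell+1,0}),\xi_jX_j\rangle=0$. Hence
$$\phi_{j\ell}'(0)=\int_0^1\mathbb E\,\nabla^2\Phi_z(Y^{j+1,\ell+1,U})[\xi_jX_j,\xi_{j+1}X_{j+1}]\,dU.$$

Mecke's formula turns each added defect into a point of the process. Including the derivative of the Gaussian variance, we obtain (P2) with
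$$\Theta_\alpha=\tfrac12e^{-\alpha}\Sigma-\sum_j\big(A_j\,X_j\otimes X_j+A_j'\,X_{j-1}\odot X_j\big).$$
Here $\odot$ is the symmetrized tensor product, and
$$A_j=\frac1\alpha\sum_p\varkappa(U)(\xi_j^p)^2,\qquad A_j'=\frac3\alpha\sum_p\mathbf 1\{\ell\ge1\}\,\xi_{j-1}^p\xi_j^p.$$
The sums run over the defects $p=(j,\ell,U)$ ending at $j$, and $\xi^p$ is computed with $p$ removed.

Since $\int_0^1\varkappa=5/6$, we have $\mathbb EA_j=e^{-\alpha}/2$. The $X_j$ are uncorrelated, so $\mathbb E\Theta_\alpha=0$. If $N_j$ denotes the number of defects ending at $j$, then $0\le A_j,A_j'\le3N_j/\alpha$. Property (P1) follows.

*Property (P3).* Discard all defects longer than $\ell_0=\lceil CL\rceil$, and then set $A_j=A_j'=0$ if more than $CL$ remaining defects end at $j$. This changes nothing outside a negligible event. It changes the mean of $\Theta_\alpha$ by a $C/n$-admissible operator.

The modified tuples $(A_j,A_j',X_{j-1},X_j)$ are independent along each residue class modulo $\ell_0+3$. The weights are at most $CL/\alpha$, have bounded means, and are independent of the $X_i$. Write
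$$4X_{j-1}\odot X_j=(X_{j-1}+X_j)^{\otimes2}-(X_{j-1}-X_j)^{\otimes2}.$$
In each class, apply Lemma C.1(a) to constant multiples of $\sqrt{A_j}X_j$ and of $\sqrt{A_j'}(X_{j-1}\pm X_j)$. Since $s\le\alpha$, the operator $\Theta_\alpha$ is $(r_0/\sqrt s)$-admissible outside a negligible event, for some $r_0$ with $R\le r_0\lesssim R$.

Given the $\xi_j$, Lemma C.1(b) applies to the even and to the odd terms of $x_\alpha$. Hence $Y_\alpha\in\mathcal Y$ outside a negligible event.

Finally, $\sum_j(1-\xi_j)^2\mathbb E\|X_{jk}\|^2$ is at most the sum, over all defects, of the variances $\mathbb E\|X_{jk}\|^2$ they cover. Without the long defects, this compound Poisson sum has mean at most $C\alpha$ and jumps at most $CLR^2$. Outside a negligible event it is at most $C(\alpha+L^2R^2)\lesssim s$. Bernstein's inequality for the even and odd terms of $\sum_j(1-\xi_j)X_j$ now gives $\|Y_\alpha-S\|_\infty\lesssim\sqrt s$. ∎

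### C.5. Martingale approximation

**Lemma C.7.** *Assume [A1], and let constants depend on $C_0$. There are stationary $m$-dependent martingale differences $D^{(i)}$ with $m\le CL$ and $\|D^{(i)}\|_\infty\le CL^2$. Each coordinate of $D^{(0)}$ is within $(nK)^{-200}$ in $L^2$ of the corresponding coordinate of a centered element $D^\infty$ with covariance $\mathcal K$. For every deterministic $w\in[-1,1]^n$, with $w_0=w_{n+1}=0$,*
$$\Big\|\sum_{i=1}^nw_i(\varepsilon^{(i)}-D^{(i)})\Big\|_\infty\le C\iota L^3\Big\{\sum_{i=0}^n(w_{i+1}-w_i)^2\Big\}^{1/2}+n^{-2}$$
*except with probability $C(nK)^{-100}$. For i.i.d. noise, $m=0$.*

*Proof.* In both cases we show that $\varepsilon^{(i)}=D^{(i)}+\zeta^{(i-1)}-\zeta^{(i)}$, up to an error whose coordinates have $L^2$-norm at most $(nK)^{-200}$. Markov's inequality handles that error. Summation by parts leaves $\sum_ic_i\zeta^{(i)}$, where $c_i=w_{i+1}-w_i$.

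In case (a), put $A_k=\sum_jA_{k,j}$ and $D^\infty=(A_k\eta_k^{(0)})_k$. Obtain $D^{(i)}$ by truncating $(A_k\eta_k^{(i)})_k$ where its $\|\cdot\|_\infty$-norm exceeds $CL$, and recentering. The Beveridge–Nelson decomposition gives
$$\zeta_k^{(i)}=\sum_j\tilde A_{k,j}\eta_k^{(i-j)},\qquad\sum_j\|\tilde A_{k,j}\|_{\rm op}\le C_0.$$
Bernstein's inequality, applied for each $j$, shows that $\|\sum_ic_i\zeta_k^{(i)}\|$ has $\psi_1$-norm at most $C\|c\|_2$. For i.i.d. noise take $\eta=\varepsilon$, so that $\zeta=0$.

In case (b), let $\mathbb E_i$ denote expectation given $\eta^{(j)}$, $j\le i$. The series $D^\infty=\sum_{h\ge0}(\mathbb E_0-\mathbb E_{-1})\varepsilon^{(h)}$ converges geometrically in $L^2$ and has covariance $\mathcal K$.

Take $m=\lceil CL\rceil$. Obtain $\tilde\varepsilon^{(i)}$ by truncating $\varepsilon^{(i)}$ at level $CL$, conditioning on $\eta^{(i-m)},\dots,\eta^{(i)}$, and recentering. For large $C$, its coordinates are within $(nK)^{-300}/(m+1)$ of those of $\varepsilon^{(i)}$ in $L^2$. Set
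$$D^{(i)}=\sum_{h=0}^m(\mathbb E_i-\mathbb E_{i-1})\tilde\varepsilon^{(i+h)},\qquad\zeta^{(i)}=\sum_{h=1}^m\mathbb E_i\tilde\varepsilon^{(i+h)}.$$
Then $\tilde\varepsilon^{(i)}=D^{(i)}+\zeta^{(i-1)}-\zeta^{(i)}$, and $D^{(0)}$ is as close to $D^\infty$ as claimed. Both sequences are centered, $m$-dependent and bounded by $CL^2$. Hoeffding's inequality on the residue classes modulo $m+1$ gives $\|\sum_ic_i\zeta^{(i)}\|_\infty\le CL^3\|c\|_2$ with the required probability. ∎
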